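\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\ST}{\mathbf{SS}}

\begin{document}
\title{Decision problem for Steiner systems in dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Keevash, Knox and Mycroft and of Han, the perfect matching problem for $k$-uniform hypergraphs becomes tractable at the minimum codegree that forces a fractional solution. We study the same problem for Steiner systems of arbitrary strength $t$. For every $t\ge2$ and all large $k$, we show that deciding whether a $k$-uniform hypergraph of minimum codegree $\delta n$ contains a Steiner system $S(t,k,n)$ is in P for $\delta>1-2^{1-t}$ and NP-complete for $\delta<1-2^{1-t}$. In contrast, the fractional threshold tends to zero with $k$. The algorithm comes from a necessary and sufficient lattice condition, which we prove for all $k>t\ge1$.
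\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ on a set $V$ of $n\ge k$ vertices is a family of $k$-subsets of $V$, called edges. For $1\le t<k$, a \emph{Steiner system} $S(t,k,n)$ in $H$ is a set of edges, called blocks, such that each $t$-subset of $V$ lies in exactly one block. For $t=1$ this is a perfect matching, and deciding its existence is NP-complete for $k\ge3$ \cite{Karp}. For larger $t$ the problem is already difficult when $H$ is complete, where it is the existence problem for designs solved by Keevash \cite{K14}; see also \cite{DP,GKLO}.

\subsection{Steiner systems under minimum degree conditions}

The \emph{minimum codegree} $\delta_{k-1}(H)$ is the least number of edges containing a set of $k-1$ vertices. Let $\ST(k,t,\delta)$ be the problem of deciding whether a $k$-graph with $\delta_{k-1}(H)\ge\delta n$ contains an $S(t,k,n)$. A \emph{fractional design} in $H$ is a non-negative weighting of its edges in which the edges containing any given $t$-set have total weight one. Let $\delta^*(k,t)$ be the infimum of those $\delta$ for which every sufficiently large $k$-graph with $\delta_{k-1}(H)\ge\delta n$ has a fractional design.

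The case $t=1$, $k\ge3$ is understood. A perfect matching is forced at codegree about $n/2$ \cite{RRS}, while $\delta^*(k,1)=1/k$. The problem $\ST(k,1,\delta)$ is NP-complete for $\delta<1/k$ by Szyma\'nska \cite{Szy}. It is in P for $\delta>1/k$ by Keevash, Knox and Mycroft \cite{KKM}, and for $\delta=1/k$ by Han \cite{Han}. Gan and Han \cite{GH}, following Han and Treglown \cite{HT}, proved tractability above the fractional threshold for the other minimum degree conditions as well.

For $t\ge2$, previous work in dense hosts has concerned sufficient conditions. Lee \cite{Lee} studied Steiner triple systems and constructed $3$-graphs of codegree $3n/4-O(1)$ without one. His upper bound was improved by Zheng \cite{Zheng}; see also \cite{DLP2}, and the recent preprint \cite{STS} for the exact threshold. We are not aware of an earlier decision algorithm for any $t\ge2$ below the existence threshold.

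We locate the boundary between tractability and hardness for every strength $t$ and all but finitely many block sizes.

\begin{theorem}\label{thm:main}
For every $t\ge2$ there is $k_0$ such that, for every fixed $k\ge k_0$, the problem $\ST(k,t,\delta)$ is in P if $\delta>1-2^{1-t}$ and is NP-complete if $\delta<1-2^{1-t}$.
\end{theorem}

We shall see that $\delta^*(k,t)\to0$ as $k\to\infty$. So the principle that governs matchings fails for designs: the problem stays hard far above the fractional threshold. The algorithmic half of Theorem \ref{thm:main} is a special case of a result for all block sizes. Put
\[
\delta_0(k,t)=\max\{\delta^*(k,t),\,1-2^{1-t}\}.
\]

\begin{theorem}\label{thm:alg}
If $k>t\ge1$ and $\delta>\delta_0(k,t)$, then $\ST(k,t,\delta)$ is in P.
\end{theorem}

For $t=1$ this is the decision result of \cite{KKM}.

\subsection{Lattice-based constructions}

\begin{construction}\label{con:par}
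Given a labelling $\ell:V\to\F_2^t$, let $P_\ell$ be the $k$-graph of all $k$-sets whose labels have non-zero sum.
\end{construction}

If the label classes have sizes $2^{-t}n+O(1)$, then $P_\ell$ has minimum codegree $(1-2^{-t})n-O(1)$. Lemma \ref{lem:par} shows that, for $k\ge2t+1$, some such $P_\ell$ contains no $S(t,k,n)$, because every Steiner system has an odd number of blocks with label sum zero. Thus the algorithm has real obstructions to detect throughout the range $1-2^{1-t}<\delta<1-2^{-t}$.

The blocks through one vertex of an $S(t,k,n)$ give an $S(t-1,k-1,n-1)$. At codegree $(1-2^{1-t})n$ we may therefore place a parity barrier in the links of many vertices at once. Each must be repaired by an exceptional edge, and these edges compete for $t$-sets. This is the source of hardness. Above this codegree, we show that boundedly many edges suffice for all repairs.

\section{The main structural theorem}

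Fix $k>t$. A \emph{chain} is a finite integer combination of $k$-sets. Its \emph{boundary} $\partial z$ is the vector indexed by $t$-sets with $\partial z(S)=\sum_{e\supseteq S}z_e$. We identify hypergraphs with their indicator vectors and write $K_W$ for the complete $t$-graph on $W$. A family $M$ of $k$-sets is a \emph{partial system} if $\partial M$ has entries in $\{0,1\}$, and then $M$ \emph{decomposes} the $t$-graph $\partial M$.

Let $L(H)$ be the lattice of boundaries of chains on the edges of $H$, and let $\cD(W)$ be the lattice of boundaries of all chains on $W$. An integer vector $f$ is \emph{divisible} if $\binom{k-|I|}{t-|I|}$ divides $\sum_{S\supseteq I}f(S)$ whenever $|I|\le t$. By Graver and Jurkat \cite{GJ} and Wilson \cite{W}, if $|W|\ge k+t$ then $\cD(W)$ is the set of divisible vectors on $W$. For a set $Z$ of $t$-sets, $H-Z$ consists of the edges of $H$ that contain no member of $Z$.

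\begin{definition}
A $k$-graph $H$ on $V$ is \emph{$C$-soluble} if for every set $Z$ of at most $C$ $t$-sets there is a partial system $M\subseteq H$ of at most $|Z|$ blocks which covers $Z$ and satisfies
\[
K_V-\partial M\in L(H-Z).
\]
\end{definition}

This is modelled on the soluble pairs of \cite{Han,KKM}, but it involves no partition of the vertices.

\begin{theorem}\label{thm:str}
Let $k>t\ge1$ and $\delta>\delta_0(k,t)$. There is $C$ such that a $k$-graph $H$ on $n$ vertices with $\delta_{k-1}(H)\ge\delta n$ contains an $S(t,k,n)$ if and only if it is $C$-soluble.
\end{theorem}

\begin{proof}[Proof of the forward implication]
Let $M$ consist of the blocks that contain a member of $Z$. The remaining blocks lie in $H-Z$ and decompose $K_V-\partial M$.
\end{proof}

The backward implication uses absorption. Because of the lattice barriers, not every small divisible $t$-graph can be absorbed. In Section \ref{sec:sw} we show that it can always be traded for a $t$-graph inside a set of fixed size, which we call a station. In Section \ref{sec:cov} we pass the leftover of an approximate design along a sequence of stations, until everything outside the last station is covered. Section \ref{sec:fin} uses solubility to cover what remains. Section \ref{sec:hard} proves hardness, and Section \ref{sec:alg} deduces Theorems \ref{thm:main} and \ref{thm:alg}.

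For a vector $f$ and a vertex set $I$, the \emph{link} of $I$ in $f$ is the vector $J\mapsto f(I\cup J)$ on sets $J$ disjoint from $I$. Links of divisible vectors are divisible for the parameters $(k-|I|,t-|I|)$. For a $j$-graph $G$, let $\Delta(G)$ be the largest number of edges containing a $(j-1)$-set. Implicit constants do not depend on $n$ or $H$, and $n$ is assumed large in terms of all constants.

\section{Switches and stations}\label{sec:sw}

\subsection{Tools}

A \emph{signed graph} is a vector on $t$-sets with entries in $\{0,1,-1\}$. A \emph{switch} is a pair $z=(M^+,M^-)$ of partial systems. Its boundary is the signed graph $\partial z=\partial M^+-\partial M^-$, and its \emph{interior} is the family of $t$-sets covered by both $M^+$ and $M^-$. We write $-z=(M^-,M^+)$. A union of switches is a switch provided that, in total, each $t$-set is covered at most once with each sign. If $\partial z\ge0$, then $M^-$ decomposes the interior and $M^+$ decomposes the interior together with $\partial z$. Thus $z$ is then an absorber.

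A switch is \emph{rooted at} a vertex set $R$ if each block has at most $t$ vertices in $R$ and no interior $t$-set lies in $R$. Let $T$ be a signed graph on $R$. A switch $z$ rooted at $R$ \emph{moves $T$ to $T'=T-\partial z$ over $R$} if $\partial z$ agrees with $T$ on every $t$-subset of $R$ that $z$ covers. Then $T'$ is a signed graph. If $T'=0$, we call $z$ a \emph{solution for $T$ over $R$}.

Moves can be composed. If $z$ moves $T$ to $T'$ over $R$, and $z'$ moves $T'$ to $T''$ over a set containing $R\cup V(z)$, then $z\cup z'$ moves $T$ to $T''$ over $R$. Indeed, a $t$-set $S$ covered by both has $\partial z'(S)=T'(S)\neq0$. Hence $S\not\subseteq R$ and $\partial z'(S)=-\partial z(S)$.

Our first lemma turns integer solutions into switches. Splitting and cancelling blocks in this way comes from Keevash's clique exchanges \cite{K14,K24} and the absorbers of Delcourt, Kelly and Postle \cite{DKP}; see \cite{HP} for partite absorbers. Here we must also cancel blocks that lie in different parts. Write $P^\infty$ for the blow-up of a $k$-graph $P$ with infinite vertex classes.

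\begin{lemma}\label{lem:blow}
Let $t\ge1$, let $X\subseteq V(P^\infty)$ be finite, and let $T\in L(P^\infty[X])$ be a signed graph. Then $P^\infty$ contains a solution for $T$ over $X$.
\end{lemma}

\begin{proof}
Take a prime $p>k$. On $[k]\times\F_p$, let $U^0$ consist of the graphs of polynomials of degree less than $t$, and $U^1$ of the graphs of monic polynomials of degree $t$. Each family covers every partite $t$-set exactly once, and distinct members of $U^0\cup U^1$ share at most $t$ vertices.

To \emph{split} a signed block $\pm e$, identify $e$ with the zero polynomial, take all other vertices to be new vertices in the classes met by $e$, and replace $\pm e$ by $\pm(U^1-(U^0\setminus\{e\}))$. Each $t$-subset of $e$ is still covered once with the same sign. Every other $t$-set used contains a new vertex and is covered once with each sign.

Write $T$ as the boundary of a sum of signed blocks in $X$, and split each term. All blocks now have at most $t$ vertices in $X$; call a block \emph{near} if it has exactly $t$. Split each near block once more. Now each near block consists of a $t$-set $S\subseteq X$ and $k-t$ vertices created in its own second splitting. Every $t$-set not contained in $X$ is covered at most once with each sign.

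For each $S\subseteq X$, pair positive with negative near blocks containing $S$, leaving at most one unpaired. It suffices to replace each pair $g,g'$ by a switch with the following properties: its boundary is $\partial g-\partial g'$; it does not cover $S$; it uses only $g\cup g'$ and new vertices; and each interior $t$-set contains a new vertex or meets both $g\setminus S$ and $g'\setminus S$. Such interior $t$-sets are covered nowhere else, so the result is a solution.

Suppose first that $P$ has a single edge. Let $I\subseteq[k]$ index the classes met by $S$. Identify $g$ with the zero polynomial and $g'$ with $\prod_{i\in I}(x-i)$, and take all other vertices to be new. Then $(U^1\setminus\{g'\},U^0\setminus\{g\})$ is as required. This proves the lemma for a single edge.

In general, let $S=\{x_1,\dots,x_t\}$ and take a new vertex $x_i'$ in the class of each $x_i$. Let $O=\prod_i(x_i-x_i')$, expanded as a signed sum of $t$-sets. Adding $g\setminus S$ to every term gives a chain with boundary $O$. By the single-edge case, the signed graph $\partial g-O$, which vanishes at $S$, has a solution $z$ over $g\cup\{x_1',\dots,x_t'\}$. Obtain $z'$ in the same way for $g'$, using different new vertices. Then $z\cup(-z')$ is as required.
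\end{proof}

\begin{lemma}\label{lem:complete}
If $k>t\ge0$ and $H$ is a $k$-graph on $W$ with $\delta_{k-1}(H)>(1-2^{-t})|W|$, then $L(H)=\cD(W)$.
\end{lemma}

\begin{proof}
For disjoint pairs $\{a_1,b_1\},\dots,\{a_j,b_j\}$ and a $(k-j)$-set $A$ disjoint from them, consider the \emph{$j$-th difference}
\begin{equation}\label{eq:diff}
\partial\Big(A\prod_{i\le j}(a_i-b_i)\Big)\pmod{L(H)}.
\end{equation}
It vanishes for $j=t+1$, since any $t$-set misses one of the pairs. Suppose that $j\le t$ and all $(j+1)$-th differences vanish. Then \eqref{eq:diff} is unchanged when one vertex of $A$ is replaced, so it does not depend on $A$. Delete a vertex from $A$. The $2^j$ resulting $(k-1)$-sets have a common neighbour, and adding it to $A$ makes every term an edge. So all $j$-th differences vanish. The case $j=0$ is the lemma.
\end{proof}

We use two sampling facts. The combination of inherited degree conditions with blow-ups is familiar from Lang's work on tilings \cite{Lang}. Let $W_i$ denote the first $i$ vertices of a uniformly random ordering of $V(H)$.

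\begin{enumerate}[(S1)]
\item Suppose $\delta_{k-1}(H)\ge\delta n$ and $i\ge5k/\gamma$ is fixed. A random $i$-set containing at most $t$ prescribed vertices induces minimum codegree at least $(\delta-\gamma)i$, except with probability at most $\binom{i}{k-1}e^{-\gamma^2i/2}$.
\item For all $i,b,\e$ there is $i'$ such that, with probability at least $1-\e$, the $k$-graph $H[W_{i'}]$ contains a blow-up of $H[W_i]$ with classes of size $b$, each vertex of $W_i$ lying in its own class.
\end{enumerate}
Fact (S1) is Hoeffding's inequality and a union bound. For (S2), split $W_{iN}$ into $i$ groups of size $N$ and colour each transversal by the labelled $k$-graph it induces. By Erd\H os's theorem \cite{E}, for large $N$ all but an $\e$-fraction of the transversals lie in a monochromatic $b\times\dots\times b$ box. All transversals have the same distribution, so (S2) follows.

There are finitely many $k$-graphs and signed graphs on $i$ vertices. Hence Lemma \ref{lem:blow} and (S2) give the following.
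\begin{enumerate}
\item[(S3)] For all $i,\e$ there is $i'$ such that, with probability at least $1-\e$, every signed graph in $L(H[W_i])$ has a solution over $W_i$ in $H[W_{i'}]$.
\end{enumerate}

\subsection{Moving a signed graph}

\begin{lemma}\label{lem:move}
For all $k>t\ge0$ and $\delta,\e,r>0$ there is $c$ with the following property. Let $\delta_{k-1}(H)\ge\delta n$, let $T$ be a divisible signed graph on a set $R$ of at most $r$ vertices, and let $F$ be a random $c$-subset of $V(H)\setminus R$. With probability at least $1-\e$:
\begin{enumerate}[(a)]
\item if $t\ge1$ and $\delta>1-2^{1-t}$, a switch in $H[R\cup F]$ moves $T$ over $R$ to a signed graph on $F$;
\item if $\delta>1-2^{-t}$, then $H[R\cup F]$ contains a solution for $T$ over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conclusions persist when $c$ increases. We use induction on $t$. For $t=0$, part (b) only requires an edge in $F$, which (S1) provides.

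For (a), let $R=\{v_1,\dots,v_r\}$ and expose $F$ in portions $F_1,\dots,F_r$. Suppose that $T$ has been moved to $T_{i-1}$ on $R_i=\{v_i,\dots,v_r\}\cup F_1\cup\dots\cup F_{i-1}$. The link of $v_i$ in $H$, with $v_1,\dots,v_{i-1}$ deleted, has minimum codegree at least $\delta n-r$. Apply (b) there with parameters $(k-1,t-1)$ and a slightly smaller $\delta$. If $F_i$ is large enough, then with probability at least $1-\e/r$ it yields a solution for the link of $v_i$ in $T_{i-1}$ over $R_i\setminus\{v_i\}$.

Add $v_i$ to each block of this solution. We obtain a switch whose blocks have at most $t$ old vertices, and every old $t$-set that it covers contains $v_i$. It therefore moves $T_{i-1}$ over $R\cup R_i$ to a divisible signed graph $T_i$ that avoids $v_1,\dots,v_i$. Composing the $r$ moves proves (a).

For (b), order $V(H)\setminus R$ randomly and choose $c_1\ll c_2\ll c$. Each of the following holds with probability at least $1-\e/3$. By (a), $T$ moves to some $T'$ on $W_{c_1}$. By (S1) and Lemma \ref{lem:complete}, $L(H[W_{c_2}])=\cD(W_{c_2})$. By (S3), all signed graphs in this lattice have solutions over $W_{c_2}$ in $H[W_c]$. Compose the move with the solution for $T'$.
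\end{proof}

\begin{lemma}[Station Lemma]\label{lem:station}
Let $k>t\ge1$ and $\delta>\delta_0(k,t)$. There are $m,p,c$ such that the following holds with $r=m+k\binom kt+k$. If $\delta_{k-1}(H)\ge\delta n$, then at least half of the $m$-sets $Y\subseteq V(H)$ contain a family $\cB(Y)$ of $p$ disjoint $k$-sets with this property:

For every set $R$ of at most $r$ vertices disjoint from $Y$, and every divisible signed graph $T$ on $R$, there is $D\subseteq\cB(Y)$ such that, for at least a $2^{-m-1}$ fraction of the $c$-sets $F$ disjoint from $R\cup Y$, the $k$-graph $H[R\cup Y\cup F]$ contains a solution for $T+\partial D$ over $R\cup Y$.
\end{lemma}

We call such a set $Y$, with a fixed enumerated family $\cB(Y)$, a \emph{station}. The members of $\cB(Y)$ need not be edges.

\begin{proof}
Fix $\delta'$ with $\delta_0(k,t)<\delta'<\delta$. Choose $m_0\ll q\ll m\ll c_1\ll c_2$, and put $p=q\binom{m_0}{k}$ and $c=c_2-m$. By (S1)--(S3), a random ordering of $V(H)$ satisfies all of the following with probability at least $0.97$:
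\begin{enumerate}[(i)]
\item $\delta_{k-1}(H[W_i])\ge\delta'i$ for all $m_0\le i\le c_1$;
\item $H[W_m]$ contains a blow-up of $H[W_{m_0}]$ as in (S2), with classes of size $p$;
\item every signed graph in $L(H[W_{c_1}])$ has a solution over $W_{c_1}$ in $H[W_{c_2}]$.
\end{enumerate}
Assume these hold, and let $Q_i=\cD(W_i)/L(H[W_i])$.

First, $Q_{m_0}$ is finite. Indeed, let $w$ be a real vector on the $t$-subsets of $W=W_{m_0}$ orthogonal to $L(H[W])$. For $|I|\le t$, the $k$-graph $H[W\setminus I]$ has a fractional design by (i), so $\langle w,K_{W\setminus I}\rangle=0$. Hence
\[
w(S)=\sum_{I\subseteq S}(-1)^{|I|}\langle w,K_{W\setminus I}\rangle=0
\]
for all $S$. As there are finitely many $k$-graphs on $m_0$ vertices, we may assume $|Q_{m_0}|\le q$.

Second, the natural map $Q_{i-1}\to Q_i$ is onto for $m_0<i\le c_1$. By (i) and Lemma \ref{lem:complete}, the link of the last vertex in $H[W_i]$ generates all divisible vectors for $(k-1,t-1)$. So edges through this vertex can clear all $t$-sets containing it from any vector in $\cD(W_i)$.

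Third, a transversal copy of a $k$-set $e\subseteq W_{m_0}$ in the blow-up has the same class in $Q_{c_1}$ as $e$. It suffices to change one vertex $x$ of a transversal $k$-set $g\cup\{x\}$ to another vertex $x'$ of its class. Extend $g\cup\{x\}$ to a transversal copy of $H[W_{m_0}]$. By Lemma \ref{lem:complete}, some chain $z$ in the link of $x$ in this copy has the same boundary on $(t-1)$-sets as $g$. Then $\partial((x-x')g)=\partial((x-x')z)\in L(H[W_m])$.

Let $Y=W_m$, and let $\cB(Y)$ consist of $q$ copies of each $k$-subset of $W_{m_0}$, all disjoint and chosen using only the first $m$ vertices of the ordering. By the three observations, every element of $Q_{c_1}$ is represented by $\partial D$ for some $D\subseteq\cB(Y)$.

By Markov's inequality, at least half of the ordered $m$-sets $Y$ give (i)--(iii) conditional probability at least $3/4$. Fix such a $Y$, and let $R,T$ be given. Apply Lemma \ref{lem:move}(a), with $\e=0.1$, in $H[V(H)\setminus Y]$. With conditional probability at least $1/2$, the set $W_{c_2}$ avoids $R$, (i)--(iii) hold, and a switch avoiding $Y$ moves $T$ to some $T'$ on $W_{c_1}\setminus Y$, using only vertices of $R\cup W_{c_1}$. Choose $D$ with $T'+\partial D\in L(H[W_{c_1}])$. This is a signed graph, so (iii) and composition give a solution for $T+\partial D$ over $R\cup Y$. There are at most $2^m$ choices of $D$, and we take the most frequent.
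\end{proof}

\section{Covering all but one station}\label{sec:cov}

In this section we prove the following. The forbidden $(t+1)$-sets are needed only in Section \ref{sec:hard}.

\begin{theorem}\label{thm:cover}
Let $k>t\ge1$, $\delta>\delta_0(k,t)$ and $\delta_{k-1}(H)\ge\delta n$, with $n$ large. Let $G$ be a divisible $t$-graph and $\cF$ a $(t+1)$-graph on $V=V(H)$, with $\Delta(K_V-G),\Delta(\cF)\le\sqrt n$. Let $Y$ be a station with $\partial\cB(Y)\subseteq G$. Then, for some $D\subseteq\cB(Y)$, the $t$-graph $G-\partial D$ is decomposed by edges of $H$ containing no member of $\cF$.
\end{theorem}

\subsection{Fractional designs}

The next lemma is a version of the boosting arguments in \cite{DLP,GKLO}.

\begin{lemma}\label{lem:boost}
Let $b>t$ and $\e=(2b)^{-2t}/2$. Let $\cA$ be a family of $b$-vertex cliques of an $n$-vertex $t$-graph $G$. Call a $(b+t)$-set good if all its $b$-subsets are in $\cA$. Suppose that for each $S\in G$, all but an $\e$-fraction of the $(b+t)$-sets containing $S$ are good. Then $\cA$ has a weighting with values in $[0,2/\binom{n-t}{b-t}]$ giving total weight one to every $S\in G$.
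\end{lemma}

\begin{proof}
Give every member of $\cA$ weight $u=1/\binom{n-t}{b-t}$. Each $S\in G$ receives $1-\e_S$, where $0\le\e_S\le\e$. In a $(b+t)$-set $W$, the inclusion matrix of $t$-sets in $b$-sets is the adjacency matrix of a Kneser graph, with eigenvalues $(-1)^i\binom{b-i}{t-i}$ for $0\le i\le t$. So there is a weighting of the $b$-subsets of $W$, with values in $[-1,1]$, which gives weight one to a chosen $S\subseteq W$ and zero to the other $t$-sets. For each $S\in G$, add $\e_S$ times the average of these weightings over the good sets $W\supseteq S$. The weight of a $b$-set changes by at most
\[
\frac{\binom{n-b}{t}\binom{b+t}{t}\e}{(1-\e)\binom{n-t}{b}}
=u\binom bt\binom{b+t}{t}\frac{\e}{1-\e}\le u.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:frac}
For fixed $t$, we have $\delta^*(k,t)\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta>0$, a large integer $C=C(\delta)$ and a much larger $k$, and put $b=Ck$. Suppose $\delta_{k-1}(H)\ge2\delta n$, and let $\cA$ consist of the $b$-sets inducing minimum codegree at least $\delta b$. By (S1), the fraction of $(b+t)$-sets through a given $t$-set that are not good is at most $(e(C+1))^ke^{-\delta^2Ck/8}\le e^{-k}\le(2b)^{-2t}/2$. By Lemma \ref{lem:boost}, it suffices to find a fractional design in each $k$-graph $P$ on $b$ vertices with minimum codegree at least $\delta b$.

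If there is none, Farkas' lemma gives a weighting $w$ of the $t$-sets with negative total and $\langle w,\partial e\rangle\ge0$ for all $e\in P$. Subtract from $\langle w,\partial e\rangle$ its mean over all $k$-sets. We obtain a function $f$ on $k$-sets which has degree at most $t$, has mean zero, and is positive on $P$.

Hypercontractivity on the slice (Lee and Yau \cite{LY}; see \cite[Lemma 5.2]{FM}) gives $\E f^4\le B(\E f^2)^2$, where $B$ depends only on $t$ and $C$. By H\"older's inequality, $(\E|f|)^2\ge\E f^2/B$. The negative part $f_-$ has mean $\E|f|/2$, so $\E f_-^2\ge\E f^2/(4B)$.

Let $e$ be a uniform $k$-set. Obtain $e'$ by deleting a random vertex and then adding a random vertex outside the remaining $(k-1)$-set. Given $e$, we have $e'\in P$ with probability at least $\delta$. The eigenvalue of this walk on the degree $j$ eigenspace is $(1-\frac jk)(1-\frac j{b-k+1})$, which is at least $1-2t/k$ for $j\le t$. Hence
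\[
\frac{\delta}{4B}\E f^2\le\delta\,\E f_-^2\le\E(f(e)-f(e'))^2\le\frac{4t}{k}\E f^2,
\]
which is impossible for large $k$.
\end{proof}

\subsection{Tools}

We use the omni-absorber theorem of Delcourt and Postle, and a special case of a matching theorem of Ehard, Glock and Joos.

\begin{theorem}[\cite{DP}]\label{thm:DP}
For $k>t\ge1$ there are $C,\e>0$ with the following property. Let $G$ be an $n$-vertex $t$-graph with $\delta_{t-1}(G)\ge(1-\e)n$, and let $X\subseteq G$ with $\Delta(X)\le n/C$. There are $A\subseteq G-X$ with $\Delta(A)\le C\max\{\Delta(X),n^{1-1/t}\log n\}$ and a family of $k$-vertex cliques of $A\cup X$ such that each $t$-set lies in at most $C$ of them, and $A\cup X'$ is decomposed by a subfamily for every divisible $X'\subseteq X$.
\end{theorem}

\begin{theorem}[\cite{EGJ}]\label{thm:EGJ}
For $\kappa\ge2$ there is $\e>0$ such that the following holds for large $d$. Let $J$ be a $\kappa$-graph with at most $\exp(d^{\e^2})$ edges, vertex degrees at most $d$ and pair degrees at most $\sqrt d$. Given at most $\exp(d^{\e^2})$ sets $E\subseteq J$, each of size at least $d^{3/2}$, there is a matching containing $(1\pm d^{-\e})|E|/d$ edges of each.
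\end{theorem}

We also need a standard random greedy argument.

\begin{lemma}\label{lem:greedy}
Let $c$ be fixed, $\rho\ge n^{-1/2}$ and $\rho=o(\theta^3)$. Let $R_1,\dots,R_N$ be vertex sets of bounded size such that every $I$ with $|I|<t$ lies in $O(\rho n^{t-|I|})$ of them. Let $U$ be a $t$-graph with $\Delta(U)=O(\rho n)$. Suppose that $c$-tuples $F_1,\dots,F_N$ are to be chosen in order, each from a set of at least $\theta n^c$ permitted tuples which may depend on the earlier choices. Put $F_0=\emptyset$, and let $E_i$ consist of the $t$-subsets of $R_i\cup F_{i-1}\cup F_i$ that meet $F_i$. Then the choices can be made so that $U,E_1,\dots,E_N$ are disjoint and $\Delta(\bigcup E_i)=O(\rho n/\theta^2)$.
\end{lemma}

\begin{proof}
Choose $F_i$ uniformly among the permitted tuples that preserve disjointness, and stop if $\Delta(\bigcup E_i)$ exceeds $C\rho n/\theta^2$ for a large constant $C$. Until then only $O(\rho/\theta^2)n^c\le\theta n^c/2$ tuples are excluded, so each tuple has probability at most $2/(\theta n^c)$. Fix a $(t-1)$-set $I$. Given $F_1,\dots,F_{i-2}$, the probability that step $i$ is performed and $I\subseteq R_i\cup F_{i-1}\cup F_i$ is $O(\theta^{-2}n^{-|I\setminus R_i|})$. These bounds sum to $O(\rho n/\theta^2)$, with a constant independent of $C$. Apply Chernoff's bound separately to even and odd $i$, and take a union bound over $I$. The process stops early with probability $o(1)$.
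\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}

Steps 1 and 3 follow the scheme of \cite{DP}. The cliques supplied by Theorem \ref{thm:DP} need not belong to $H$, or even have boundaries in $L(H)$. Step 2 deals with this.

Call an edge of $H$ \emph{allowed} if it contains no member of $\cF$. Let $\kappa=\binom kt$, let $\beta=\beta(k,t)\in(0,1/2)$ be the constant obtained in Step 3, and put $\rho=n^{-\beta/(4\kappa)}$ and $G_0=G-\partial\cB(Y)$.

\medskip
\noindent\emph{Step 1. A reserve.}
Form $X\subseteq G_0$ by keeping each $t$-set independently with probability $\rho$. Each $S\in G_0$ lies in $\Omega(n^{k-t})$ allowed edges that are cliques of $G_0$. Each of these shares a $t$-set other than $S$ with $O(n^{k-t-1})$ others. By the inequalities of Chernoff and Janson, we can fix $X$ so that $\Delta(X)\le2\rho n$ and every $S\in G_0$ lies in $\Omega(\rho^{\kappa-1}n^{k-t})$ allowed edges whose other $t$-subsets are all in $X$.

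Apply Theorem \ref{thm:DP} in $G_0$ to get $A$ and cliques $e_1,\dots,e_N$. Then $\Delta(A)=O(\rho n)$, and every $I$ with $|I|<t$ lies in $O(\rho n^{t-|I|})$ of the $e_i$.

\medskip
\noindent\emph{Step 2. A sequence of stations.}
Put $Y_0=\cB(Y_0)=\emptyset$ and $Y_{N+1}=Y$. The \emph{states} at step $i\le N$ are the $t$-graphs
\[
T=\partial D'+\eta\,\partial e_i,\qquad D'\subseteq\cB(Y_{i-1}),\quad\eta\in\{0,1\}.
\]
At step $N+1$ we omit $e_i$ and allow only $\eta=0$. At step $i\le N$ we choose a station $Y_i$ disjoint from $Y\cup Y_{i-1}\cup e_i$. At every step we also choose, for each state $T$, a separate $c$-set as in Lemma \ref{lem:station}. It provides a solution $z_{i,T}$ for $T+\partial D_{i,T}$ over $Y_{i-1}\cup e_i\cup Y_i$, where $D_{i,T}\subseteq\cB(Y_i)$. Every $(t+1)$-subset of a block meets the $c$-set, so requiring all blocks to be allowed excludes only a fraction $o(1)$ of the choices.

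Thus each step asks for a tuple of bounded length from a set of constant density; we pad the tuples to equal length. Apply Lemma \ref{lem:greedy} with $R_i=e_i$, $R_{N+1}=Y$ and $U=(K_V-G_0)\cup X\cup A$. The $t$-graphs $\partial\cB(Y_i)$, $i\le N$, and the interiors of all the $z_{i,T}$ are then pairwise disjoint and lie in $G_0-X-A$. Their union $J$ is divisible, and $\Delta(J)=O(\rho n)$.

We claim that for every divisible $X'\subseteq X$ there is $D\subseteq\cB(Y)$ such that allowed edges decompose
\begin{equation}\label{eq:abs}
X'+A+J+\partial\cB(Y)-\partial D.
\end{equation}
Write $X'+A=\sum_i\eta_i\partial e_i$ with $\eta_i\in\{0,1\}$. Starting from $D_0'=\emptyset$, define
\[
T_i=\partial D_{i-1}'+\eta_i\partial e_i,\qquad D_i'=\cB(Y_i)\setminus D_{i,T_i}\qquad(1\le i\le N+1),
\]
with $\eta_{N+1}=0$. Take the positive blocks of every $z_{i,T_i}$ and the negative blocks of all other switches. They decompose \eqref{eq:abs} with $D=D'_{N+1}$.

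\medskip
\noindent\emph{Step 3. The remaining $t$-sets.}
Let $G_1=G_0-X-A-J$. Take a large constant $b$, and let $\cA$ consist of the $b$-vertex cliques of $G_1$ which contain no member of $\cF$ and on which $H$ has a fractional design. Since $\Delta(K_V-G_1)=o(n)$ and $\delta>\delta^*(k,t)$, fact (S1) verifies the hypothesis of Lemma \ref{lem:boost}. Combining the fractional designs gives weights $x(e)=O(n^{t-k})$ on allowed edges with $\partial x=G_1$.

Keep each edge independently with probability $\sqrt n\,x(e)$, and regard it as the set of its $\kappa$ $t$-subsets. With high probability the resulting $\kappa$-graph on $G_1$ has vertex degrees $(1\pm n^{-1/5})\sqrt n$ and pair degrees at most $\log n$. Apply Theorem \ref{thm:EGJ} with $d=(1+n^{-1/5})\sqrt n$ and, for each $(t-1)$-set $I$, the set of kept edges containing $I$. This gives a partial system whose leftover in $G_1$ satisfies $\Delta\le n^{1-\beta}$, where $\beta>0$ depends only on $k$ and $t$.

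Extend each leftover $t$-set to an allowed edge whose other $t$-subsets lie in $X$. We can do this disjointly by Lemma \ref{lem:greedy}, with $n^{-\beta}$ in place of $\rho$ and $\theta=\Omega(\rho^{\kappa-1})$. The uncovered part of $G$ is now $X'+A+J+\partial\cB(Y)$ for some $X'\subseteq X$. As $G$, $A$ and $J$ are divisible, so is $X'$. Step 2 completes the proof.\qed

\section{Proof of Theorem \ref{thm:str}}\label{sec:fin}

Fix $\delta>\delta_0(k,t)$ and the constants of Lemma \ref{lem:station}. We first show that a small vector in $L(H-Z)$ has a short representation.

\begin{lemma}\label{lem:short}
For each $a$ there is $a'$ such that the following holds for large $n$. If $\delta_{k-1}(H)\ge\delta n$, $|Z|\le a$, and $f\in L(H-Z)$ has $\|f\|_1\le a$, then $f=\partial z$ for a chain $z$ on $H-Z$ with $\|z\|_1\le a'$.
\end{lemma}

\begin{proof}
Call two vectors \emph{close} if their difference is the boundary of a chain on $H-Z$ of bounded norm. Fix a station $Y$ and a $(k+t)$-set $X$, both disjoint from $V(Z)$.

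If a $k$-set $e$ contains no member of $Z$, then $\partial e$ is close to $\partial D$ for some $D\subseteq\cB(Y)$. Indeed, take a station $Y'$ disjoint from $e\cup Y\cup V(Z)$. Lemma \ref{lem:station}, applied first at $Y'$ and then at $Y$ with $c$-sets avoiding $V(Z)$, shows that $\partial e+\partial D'$ and $\partial D'+\partial D$ are close to zero for suitable $D'$ and $D$.

Let $\cD_Z$ be the lattice of divisible vectors vanishing on $Z$. For each $i\le t$, fix chains $z$ of $(k-i)$-subsets of $X$ whose boundaries on $(t-i)$-sets form a basis of the divisible vectors on $X$ for $(k-i,t-i)$. For an $i$-set $I\notin Z$ disjoint from $X$, let $Iz$ be obtained by adding $I$ to every term of $z$. No term of $Iz$ contains a member of $Z$.

The vectors $\partial(Iz)$ form a basis of $\cD_Z$. To express $g\in\cD_Z$, take an inclusion-maximal set $I$ of the form $S\setminus X$ with $g(S)\neq0$. Its link in $g$ is a divisible vector on $X$, so a unique combination of the $\partial(Iz)$ clears it. This changes only $t$-sets $S$ with $S\setminus X\subseteq I$, and we repeat. The same consideration of a maximal $I$ proves linear independence. The procedure also shows that vectors of bounded norm have expansions of bounded norm.

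Map each basis vector to a close vector of bounded norm on $Y$, and extend linearly to $\phi:\cD_Z\to\cD(Y)$. If $g\in\cD_Z$ has bounded norm, then $\phi(g)$ has bounded norm and is close to $g$. Now $\phi(f)$ is an integer combination of the vectors $\phi(\partial e)$, $e\in H-Z$. All these vectors have bounded norm and are supported on the $m$-set $Y$. There are only boundedly many possibilities for this set of vectors and for $\phi(f)$, so a combination of bounded norm suffices. Each $\phi(\partial e)$ is close to zero, and therefore so is $f$.
\end{proof}

Suppose that the backward implication of Theorem \ref{thm:str} fails. Then for each $j$ there is a $j$-soluble $k$-graph $H_j$ with $\delta_{k-1}(H_j)\ge\delta|V(H_j)|$ and no Steiner system. We have $|V(H_j)|\to\infty$, since otherwise we could take $Z$ to contain all $t$-sets.

Let $H^*$ be the ultraproduct of the $H_j$ along a non-principal ultrafilter. Its vertices are represented by sequences of vertices, and a finite configuration is present in $H^*$ exactly when its representatives are present in almost all $H_j$. A station of $H^*$ is represented by a sequence of stations. In $H^*$ there is a station avoiding any finite set of vertices, and every $t$-set lies in an edge whose other vertices avoid any given finite set.

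All signed graphs and switches below are finite. Call a signed graph $T$ in $H^*$ \emph{flexible} if, for every finite set $U$ of $t$-sets, it is the boundary of a switch in $H^*$ whose interior avoids $U$. In Lemma \ref{lem:station} every interior $t$-set meets $F$, and $F$ can avoid any bounded set. Consequently:
\begin{equation}\label{eq:flex}
\parbox{.85\textwidth}{if $T$ is a divisible signed graph on at most $r$ vertices and $Y$ is a station disjoint from them, then $T+\partial D$ is flexible for some $D\subseteq\cB(Y)$.}
\end{equation}

\begin{claim}\label{clm:Z}
There is a finite set $Z$ of $t$-sets such that every signed graph on at most $r$ vertices which is the boundary of a switch in $H^*-Z$ is flexible.
\end{claim}

\begin{proof}
Otherwise there are switches $z_1,z_2,\dots$, covering pairwise disjoint families of $t$-sets, whose boundaries $T_i$ have at most $r$ vertices and are not flexible. Take disjoint stations $Y_1,Y_2,\dots$. For each $i$ and all large $h$, \eqref{eq:flex} gives $D_{i,h}\subseteq\cB(Y_h)$ with $T_i+\partial D_{i,h}$ flexible. Regard $D_{i,h}$ as a subset of $[p]$. Passing to a diagonal subsequence of the stations, we may assume that $D_{i,h}$ is eventually constant in $h$ for every $i$. Passing to a subsequence of the switches, we may assume that this constant does not depend on $i$.

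Let $U$ be finite. Choose $i>1$ such that $z_i$ covers no member of $U$. Then choose $h$ such that $Y_h$ avoids $V(U)\cup V(z_1)\cup V(z_i)$ and $D_{1,h}=D_{i,h}=:D$. Take switches $z,z'$ with boundaries $T_1+\partial D$ and $T_i+\partial D$, whose interiors avoid each other, $U$, $\partial D$, and everything covered by $z_1$ and $z_i$. Then $z\cup(-z')\cup z_i$ is a switch with boundary $T_1$ whose interior avoids $U$. So $T_1$ is flexible, a contradiction.
\end{proof}

\begin{claim}\label{clm:chain}
Every signed graph $T$ which is the boundary of a finite chain on $H^*-Z$ is flexible.
\end{claim}

\begin{proof}
Write $T=\sum_a\sigma_a\partial e_a$ with $\sigma_a=\pm1$ and $e_a\in H^*-Z$, and let $U$ be finite. For each $a$ and each $t$-set $S\subseteq e_a$, choose an edge $g_{a,S}\supseteq S$ whose other vertices are new, and in particular outside $V(U\cup Z)$. By Claim \ref{clm:Z} and the choice of $r$, the signed graph
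\[
T_a=\partial e_a-\sum_{S\subseteq e_a}\partial g_{a,S}
\]
is flexible. So is $\partial g_{a,S}-\partial g_{a',S}$ whenever $S\subseteq e_a\cap e_{a'}$.

For each $S$, pair the terms $\sigma_ag_{a,S}$ of opposite signs, leaving at most one unpaired. Choose switches for all $\sigma_aT_a$ and for the boundaries of all pairs, with interiors avoiding each other, $U$, and all $t$-subsets of the $e_a$ and $g_{a,S}$. Add the unpaired signed blocks. Each $t$-subset of an $e_a$ is covered at most once. Every $t$-subset of $g_{a,S}$ other than $S$ is covered once with each sign. So we have a switch with boundary $T$ whose interior avoids $U$.
\end{proof}

Let $(Z_j)$ represent $Z$. For almost all $j$, solubility gives a partial system $M_j$ of at most $|Z|$ blocks covering $Z_j$, with $K_{V(H_j)}-\partial M_j\in L(H_j-Z_j)$. These represent a finite partial system $M$ in $H^*$. Fix a station $Y$ disjoint from $V(M)$. Let $\mathcal S$ consist of those $D\subseteq\cB(Y)$ for which $\partial D$ is represented by an element of $L(H_j-Z_j)$ for almost all $j$. By Lemma \ref{lem:short} and Claim \ref{clm:chain}, each such $\partial D$ is flexible. For $D\in\mathcal S$, choose switches $(M_D^+,M_D^-)$ with boundaries $\partial D$, whose interiors $\partial M_D^-$ avoid each other, $\partial M$ and $\partial\cB(Y)$.

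Fix a large $j$ for which this finite configuration is present in $H_j$, solubility holds as above, and $\mathcal S$ is exactly the family of $D$ with $\partial D\in L(H_j-Z_j)$. Drop the subscript $j$ and put
\[
G=K_V-\partial M-\sum_{D\in\mathcal S}\partial M_D^-.
\]
Since $M$ covers $Z$, each $M_D^-$ lies in $H-Z$. Hence $G\in L(H-Z)$, and $G$ contains no member of $Z$. Theorem \ref{thm:cover} gives a partial system $M'\subseteq H-Z$ with $\partial M'=G-\partial D$ for some $D\subseteq\cB(Y)$. Then $\partial D\in L(H-Z)$, so $D\in\mathcal S$. Therefore
\[
M\cup M'\cup M_D^+\cup\bigcup_{D'\in\mathcal S\setminus\{D\}}M_{D'}^-
\]
is a Steiner system in $H$. This contradiction proves the theorem.\qed

\section{Hardness}\label{sec:hard}

We begin by computing the lattice of Construction \ref{con:par}. Let $u_1,\dots,u_t$ be the standard basis of $\F_2^t$.

\begin{lemma}\label{lem:par}
Let $t\ge1$, $k\ge2t+1$ and $\ell:W\to\F_2^t$.
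\begin{enumerate}[(i)]
\item There is a homomorphism $\pi:\cD(W)\to\F_2$, computable in polynomial time, with $\pi(\partial e)=1$ exactly when $e\notin P_\ell$.
\item If every label occurs at least $4k$ times, then $L(P_\ell)=\ker\pi$.
\item If $K_W\in\cD(W)$, then any $t$ prescribed vertices can be relabelled so that $\pi(K_W)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The indicator of $e\notin P_\ell$ is $\prod_{i\le t}(1+\sum_{x\in e}\ell_i(x))$. It expands as $\sum_{I\subseteq e,\,|I|\le t}a_I$ with $a_I\in\F_2$ independent of $e$. For a chain $z$, the integer $\sum_{e\supseteq I}z_e$ equals $\sum_{S\supseteq I}\partial z(S)/\binom{k-|I|}{t-|I|}$. So the parity of $\sum_{e\notin P_\ell}z_e$ can be computed from $\partial z$.

(ii) We show that all non-edges have the same class $\alpha$ modulo $L(P_\ell)$, and that $2\alpha=0$. Consider \eqref{eq:diff} with $j=t$ and $\ell(b_i)=\ell(a_i)+u_i$. It does not depend on $A$, since $(t+1)$-th differences always vanish. Moreover, exactly one of its terms is a non-edge. It follows that two non-edges sharing vertices $a_1,\dots,a_t$ have the same class. As $k\ge2t+1$, any two non-edges each share $t$ vertices with a common non-edge. So all have the same class $\alpha$. Finally, changing the label sum of $A$ by $u_1$ reverses the sign of the non-edge term, and thus $\alpha=-\alpha$.

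(iii) Let $S=\{x_1,\dots,x_t\}$, and consider the $2^t$ labellings with $\ell(x_i)\in\{0,u_i\}$. A $k$-set has label sum zero in an odd number of them exactly when it contains $S$. Writing $K_W=\partial z$, we see that the sum of $\pi(K_W)$ over these labellings is $\partial z(S)=1$.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $t\ge2$, $k\ge2t+2$ and $\delta^*(k-1,t-1)<1/2$. It is NP-complete to decide whether a $k$-graph with $\delta_{k-1}(H)\ge(1-2^{1-t})n-2k$ contains an $S(t,k,n)$.
\end{theorem}

\begin{proof}
Membership in NP is clear. We reduce from satisfiability with at most three literals per clause and at most two occurrences of each literal, which is NP-complete \cite{Tovey}. We may assume that no clause contains complementary literals. Let there be $h$ clauses. Take the least $n\ge Ch^3$ with $n\equiv t-1\pmod{k!}$, where $C$ is a large constant. The complete $t$-graph on an $n$-set $V$ is then divisible. Put $s=t-1$; throughout, $P_\ell$ and $\pi$ refer to the parameters $(k-1,s)$.

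\medskip
\noindent\emph{The construction.}
Choose vertices $v_1,\dots,v_h$, one for each clause. For every pair of complementary literal occurrences, reserve a private $t$-set. For each occurrence in clause $i$, form a \emph{special} $k$-set from $v_i$, the at most two $t$-sets reserved for this occurrence, and at least one private vertex. Two special sets share at least $t$ vertices exactly when their literals are complementary.

Label $V$ by $\F_2^s$ so that the $v_i$ have label zero, every special set has label sum zero, and the class sizes differ by at most one. By Lemma \ref{lem:par}(iii), we can relabel $s$ vertices outside the special sets so that the complete $s$-graph on $V\setminus\{v_1\}$ has $\pi=1$. By symmetry the same holds for every $V\setminus\{v_i\}$.

Let $H$ consist of the special sets, the $k$-sets with non-zero label sum, and the $k$-sets avoiding $\{v_1,\dots,v_h\}$. It is constructed in polynomial time. Each $(k-1)$-set forms an edge with all other vertices outside one label class, so $H$ has the required codegree.

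Suppose $H$ contains a Steiner system. The blocks through $v_i$ give an $S(s,k-1,n-1)$, so an odd number of them have label sum zero. These blocks are special. Thus the system selects a literal from every clause, with no two complementary, and the formula is satisfiable.

\medskip
\noindent\emph{The converse.}
Given a satisfying assignment, select the special set of one true literal in each clause. We extend this partial system in $h$ stages. At stage $i$ we cover all remaining $t$-sets containing $v_i$, using blocks through $v_i$ with non-zero label sum.

Let $W=V\setminus\{v_1,\dots,v_i\}$. Before stage $i$, a $(t-1)$-set in $W\cup\{v_i\}$ lies in at most $2h$ chosen blocks: at most $h$ special ones, and at most one through each earlier $v_j$. Let $\cF$ consist of the covered $t$-subsets of $W$. Let $G$ be the $s$-graph of all $S\subseteq W$ for which $S\cup\{v_i\}$ is uncovered. Then $\cF$ and the complement of $G$ have $\Delta\le2kh\le\sqrt{|W|}/2$. Also, $G$ is the complete $s$-graph on $V\setminus\{v_i\}$ minus the boundaries of $e\setminus\{v_i\}$ for the chosen blocks $e\ni v_i$. Exactly one of these blocks has label sum zero. Hence $G$ is divisible and $\pi(G)=0$.

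The $(k-1)$-graph $P_\ell[W]$ has minimum codegree $(1-2^{-s}-o(1))|W|$, and $1-2^{-s}>\delta_0(k-1,s)$. Take a station $Y$ of $P_\ell[W]$ which is a clique of $G$. Extend it to a bounded set $X\subseteq W$ in which every label occurs at least $4k$ times. For each $D\subseteq\cB(Y)$ with $\pi(\partial D)=0$, Lemmas \ref{lem:par}(ii) and \ref{lem:blow} give a solution of bounded size for $\partial D$ over $X$ in a blow-up of $P_\ell[X]$. Embed their new vertices at random in $W$, preserving labels. Every interior $s$-set, and every $(s+1)$-subset of a block, contains a new vertex. So with high probability the interiors are disjoint and lie in $G$, and no block contains a member of $\cF$.

Apply Theorem \ref{thm:cover} to $P_\ell[W]$, with these interiors removed from $G$. The leftover $\partial D$ satisfies $\pi(\partial D)=0$. Use the positive blocks of its solution and the negative blocks of all the others. We have decomposed $G$ into edges of $P_\ell$ containing no member of $\cF$. Adding $v_i$ to each of them completes stage $i$.

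After stage $h$, the uncovered $t$-sets form a divisible $t$-graph on $V\setminus\{v_1,\dots,v_h\}$ whose complement has $\Delta\le2kh$. Every large divisible $t$-graph with minimum codegree $(1-o(1))n$ decomposes into $k$-vertex cliques \cite{GKLO,K14}. All $k$-sets on these vertices are edges of $H$, so we obtain a Steiner system.
\end{proof}

\section{The algorithm and the proof of Theorem \ref{thm:main}}\label{sec:alg}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Take $C$ from Theorem \ref{thm:str}. List all sets $Z$ of at most $C$ $t$-sets, and for each of them all partial systems $M\subseteq H$ of at most $|Z|$ blocks covering $Z$. There are $O(n^{C(k+t)})$ pairs. The condition $K_V-\partial M\in L(H-Z)$ is a system of linear equations over $\Z$ of polynomial size, so it can be tested in polynomial time \cite{KB}. Accept if and only if every $Z$ has a suitable $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
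By Lemma \ref{lem:frac}, there is $k_0\ge2t+2$ such that $\delta^*(k,t)$ and $\delta^*(k-1,t-1)$ are less than $1/2$ for all $k\ge k_0$. Then $\delta_0(k,t)=1-2^{1-t}$, and we apply Theorems \ref{thm:alg} and \ref{thm:hard}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} does not treat $\delta=1-2^{1-t}$, the analogue of the endpoint settled in \cite{Han}. By Theorem \ref{thm:hard} the problem is hard within an additive constant of this value, so a solution would need exact information about the links.

For the finitely many $k<k_0(t)$, we do not know whether the bound in Theorem \ref{thm:alg} is best possible. It is natural to ask whether $\ST(k,t,\delta)$ is NP-complete for all $k>t\ge2$ and $\delta<\delta_0(k,t)$.

Finally, the constant in Theorem \ref{thm:str} comes from a compactness argument, and we have no explicit bound on the exponent of the running time.

\begin{thebibliography}{99}
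\bibitem{DKP} M. Delcourt, T. Kelly and L. Postle, A short proof of the existence of $K_q^r$-absorbers, arXiv:2412.09710.
\bibitem{DLP} M. Delcourt, T. Lesgourgues and L. Postle, Fractional clique decompositions of dense hypergraphs, arXiv:2510.07225.
\bibitem{DLP2} M. Delcourt, T. Lesgourgues and L. Postle, Triangle decompositions of two-dimensional simplicial complexes, arXiv:2611.28360.
\bibitem{DP} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.
\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.
\bibitem{E} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{STS} Exact minimum codegree thresholds for Steiner triple systems in 3-uniform hypergraphs, preprint, arXiv:2612.36405.
\bibitem{FM} Y. Filmus and E. Mossel, Harmonicity and invariance on slices of the Boolean cube, arXiv:1507.02713.
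\bibitem{GH} L. Gan and J. Han, On the Keevash--Knox--Mycroft conjecture, preprint, 2022.
\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).
\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.
\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.
\bibitem{HT} J. Han and A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, \emph{J. Combin. Theory Ser. B} 141 (2020), 72--104.
\bibitem{HP} C. Henderson and L. Postle, On the hypergraph Nash-Williams' conjecture, arXiv:2512.04071.
\bibitem{KB} R. Kannan and A. Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, \emph{SIAM J. Comput.} 8 (1979), 499--507.
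\bibitem{Karp} R. M. Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.
\bibitem{K14} P. Keevash, The existence of designs, arXiv:1401.3665.
\bibitem{K24} P. Keevash, A short proof of the existence of designs, arXiv:2411.18291.
\bibitem{KKM} P. Keevash, F. Knox and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, \emph{Adv. Math.} 269 (2015), 265--334.
\bibitem{Lang} R. Lang, Tiling dense hypergraphs, preprint, 2023.
\bibitem{Lee} H. Lee, Towards a high-dimensional Dirac's theorem, arXiv:2310.15909.
\bibitem{LY} T.-Y. Lee and H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, \emph{Ann. Probab.} 26 (1998), 1855--1873.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.
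\bibitem{Szy} E. Szyma\'nska, The complexity of almost perfect matchings and other packing problems in uniform hypergraphs with high codegree, \emph{European J. Combin.} 34 (2013), 632--646.
\bibitem{Tovey} C. A. Tovey, A simplified NP-complete satisfiability problem, \emph{Discrete Appl. Math.} 8 (1984), 85--89.
\bibitem{W} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, \emph{Utilitas Math.} 4 (1973), 207--215.
\bibitem{Zheng} M. Zheng, Codegree conditions for (fractional) Steiner triple systems, arXiv:2411.07981.
\end{thebibliography}

\end{document}
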